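\documentclass[a4paper,envcountsame]{llncs}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\EX}{\mathsf{EX}\,}
\newcommand{\EF}{\mathsf{EF}\,}
\newcommand{\EG}{\mathsf{EG}\,}
\newcommand{\EU}{\mathbin{\mathsf{EU}}}
\newcommand{\ER}{\mathbin{\mathsf{ER}}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\LOGCFL}{\mathrm{LOGCFL}}
\newcommand{\AC}{\mathrm{AC}^1}
\newcommand{\PT}{\mathrm{P}}

\title{A short proof of the model checking\\ fingerprints of CTL operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Krebs, Meier, and Mundhenk classified the complexity of model checking for the CTL fragments with one temporal operator and a restricted set of Boolean operators. We give a short proof of their classification. We evaluate circuits with formulas whose truth sets are known exactly. One construction then serves several operators, and the $\AC$-hardness of $\mathsf{EF}$ with exclusive-or becomes a single identity between sets. We also prove the two upper bounds that their preprint leaves open.
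\end{abstract}

\section{Introduction}

The computation tree logic CTL describes the behaviour of transition systems. Its ten temporal operators each consist of a path quantifier, $\mathsf E$ or $\mathsf A$, and one of next, future, globally, until, and release. Model checking asks whether a given formula holds in a given state of a given system. For CTL this problem is $\PT$-complete \cite{CES,Sch}, and one would like to know which operators are responsible for the hardness.

Beyersdorff et al.~\cite{Bey} answered this question for fragments that contain both $\land$ and $\lor$. Bauland et al.~\cite{Bau} varied the Boolean operators as well, for linear time logic. Krebs, Meier, and Mundhenk~\cite{KMM} then combined each single CTL operator with every set of Boolean operators. They call the resulting list of complexities the \emph{fingerprint} of the operator. Figure~\ref{fig} shows their classification, which is the subject of this paper.

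\begin{figure}[t]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccc}
 & $\emptyset$ & $\neg$ & $\lor$ & $\land$ & $\land,\lor$ & $\oplus$ & full\\ \hline
$\mathsf{EU}$ & P & P & P & P & P & P & P\\
$\mathsf{EX}$ & NL & P & NL & LOGCFL & LOGCFL & P & P\\
$\mathsf{ER}$ & LOGCFL & P & P & LOGCFL$^*$ & P & P & P\\
$\mathsf{EG}$ & NL & NL & NL & NL & P & P & P\\
$\mathsf{EF}$ & NL & NL & NL & LOGCFL & LOGCFL & $\AC{}^{\,*}$ & P
\end{tabular}
\caption{The fingerprints. Each model checking problem is complete for the class shown. For the two starred entries, \cite{KMM} proves hardness only.}
\label{fig}
\end{figure}

We prove the whole classification, including the entries that \cite{KMM} takes from earlier papers. The main simplifications are the following.
\begin{itemize}
\item In \cite{KMM}, the $\PT$-hardness of $\{\mathsf{EU}\}$, $\{\mathsf{ER},\lor\}$, and $\{\mathsf{EG},\oplus\}$ takes three labellings and three inductive proofs. We do one short induction, for $\mathsf{EU}$. The other two fragments, and $\{\mathsf{EG},\land,\lor\}$, define the same sets up to a sink state.
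\item The $\AC$-hardness of $\{\mathsf{EF},\oplus\}$ is the longest proof in \cite{KMM}, a four-part simultaneous induction with parity counts. We replace it by identity~\eqref{eq:xor}.
\item The $\NL$ and $\LOGCFL$ upper bounds come from one algorithm, two rewriting rules, and Kuratowski's closure--complement argument.
\end{itemize}
One of the rewriting rules also puts $\{\mathsf{ER},\land\}$ into $\LOGCFL$. In addition, we show that $\{\mathsf{EF},\oplus\}$ is in $\AC$. This settles both starred entries. All comparisons refer to the arXiv version of \cite{KMM}; we have not been able to consult the journal version.

Several ingredients are due to others. The reduction for $\{\mathsf{EX},\neg\}$ is classical~\cite{Sch}. From \cite{Bey} we take the stack algorithm, the marking of left and right inputs, and the idea of testing a conjunction along a path through both inputs. From \cite{KMM} we take the use of nested untils and the simulation of $\mathsf{EX}$ and $\land$ by $\mathsf{ER}$. Our two rewriting rules and Lemma~\ref{lem:kur} extend and unify normal forms found there.

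Section~\ref{sec:prelim} fixes notation and lists the standard facts that we use. Section~\ref{sec:EU} treats until, and Section~\ref{sec:rest} the other existential operators. Section~\ref{sec:concl} turns to the universal operators and the resulting hierarchy. The Appendix proves the $\AC$ upper bound, on which nothing else depends.

\section{Preliminaries}\label{sec:prelim}

\subsection{Computation Tree Logic CTL}

A Kripke model $(W,R,\xi)$ has a finite set $W$ of states, a transition relation $R$ in which every state has a successor, and an assignment $\xi$ of sets of atoms to states. We identify a formula with the set of states that satisfy it. Thus $\neg,\land,\lor,\oplus$ are complement, intersection, union, and symmetric difference. A path may consist of a single state, and it is \emph{inside} $X$ if all its states lie in $X$. A state $w$ belongs to
\begin{itemize}
\item $\EX\alpha$ if it has a successor in $\alpha$,
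\item $\EF\alpha$ if some path from $w$ ends in $\alpha$,
\item $\EG\alpha$ if some infinite path from $w$ is inside $\alpha$,
\item $\alpha\EU\beta$ if some path from $w$ ends in $\beta$ and has all earlier states in $\alpha$,
\item $\alpha\ER\beta$ if some path from $w$ inside $\beta$ is infinite or ends in $\alpha$.
\end{itemize}
For a temporal operator $O$ and $B\subseteq\{\neg,\land,\lor,\oplus\}$, the problem $\MC(O,B)$ asks, given a model, a state $w$, and a formula $\varphi$ with operators from $\{O\}\cup B$, whether $w\in\varphi$.

A reduction may give a fresh atom to any set of states that it can compute, so we write such sets directly into formulas. In particular $\top=W$ and $\bot=\emptyset$ are atoms, and $\neg\alpha=\alpha\oplus\top$. Hence $\{\oplus\}$ and $\{\oplus,\neg\}$ give equivalent problems. We call $B$ \emph{full} if it contains one of $\land,\lor$ and one of $\neg,\oplus$. By De Morgan's laws, a full set expresses $\neg$, $\land$, and $\lor$ without duplicating arguments. Every $B$ thus falls into one of the seven columns of Figure~\ref{fig}.

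\subsection{Computational Complexity}

All reductions are logspace many-one reductions. $\LOGCFL$ is the class decided in polynomial time by nondeterministic logspace machines with an additional stack~\cite{Sud}. $\AC$ is the class decided by alternating logspace machines with $O(\log n)$ alternations~\cite{Cook}. We use that $\NL$ is closed under complement \cite{Imm,Sze}, and that CTL model checking is in $\PT$ \cite{CES}. The latter gives every upper bound $\PT$ below.

A \emph{circuit} has layers $V_0,\dots,V_m$, a set $T_0\subseteq V_0$ of true inputs, and an output $s\in V_m$. For $i\ge1$, each gate in $V_i$ reads a nonempty subset of $V_{i-1}$. We write $T_i$ for the set of true gates in $V_i$. A circuit is \emph{alternating} if $m$ is even, the odd layers consist of OR gates, and the even layers above $V_0$ consist of AND gates. It is \emph{shallow} if $m\le\log n$, where $n$ is the number of gates. We reduce from the following standard problems, which appear in \cite{KMM} as graph accessibility problems.

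\begin{theorem}\label{thm:circ}
Deciding whether the output of an alternating circuit is true is
\begin{enumerate}
\item $\NL$-hard if all AND gates have fan-in $1$ (layered reachability \cite{Jon}),
\item $\LOGCFL$-hard for shallow circuits with AND fan-in at most $2$ \cite{Ven},
\item $\AC$-hard for shallow circuits \cite{MW}, and
\item $\PT$-hard for circuits with AND fan-in at most $2$ \cite{Gol,GHR}.
\end{enumerate}
\end{theorem}

It is convenient to have only one type of gate. If we complement the values of all OR gates, every gate becomes the NOR of the gates that it reads, and the inputs and the output keep their values. So items 3 and 4 yield hard \emph{NOR circuits}. In items 2 and 4 we may instead merge each AND gate with the OR gates that it reads. This yields a \emph{two-sided circuit}: each $g\in V_i$ with $i\geq1$ has nonempty sets $L_g,R_g\subseteq V_{i-1}$, and $g\in T_i$ if and only if both sets meet $T_{i-1}$.

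The graph of a circuit has an edge from each gate to the gates that it reads. A \emph{dead end} of an acyclic graph is a node without successors. We always turn an acyclic graph into a Kripke model by adding a sink $z$, with edges to $z$ from all dead ends and from $z$ itself. Every infinite path then ends up in $z$.

Our formulas $\varphi_i$ arise by substituting $\varphi_{i-1}$ into a template of bounded size. Either $\varphi_{i-1}$ occurs once in the template, or it occurs twice and the circuit is shallow. In both cases $\varphi_m$ can be printed in logarithmic space, with a counter for $i$ and, in the second case, one bit per layer.

\section{Existential Until $\mathsf{EU}$}\label{sec:EU}

The construction in this section will also serve for $\mathsf{ER}$ and $\mathsf{EG}$.

\begin{theorem}\label{thm:EU}
$\MC(\mathsf{EU},B)$ is $\PT$-complete for every $B$.
\end{theorem}

\begin{proof}
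Take a two-sided circuit. For $i\ge1$, add an exit $e_i$ and a companion $g'$ for each $g\in V_i$. The edges are
\[
\begin{array}{ccccc}
g&\longrightarrow&g'&\longrightarrow&e_i\\
\downarrow&&\downarrow\\
L_g&&R_g
\end{array}
\]
where an arrow to a set stands for edges to all its members. Let $V_i'=\{g'\mid g\in V_i\}$ and $E_i=\{e_i\}$, and let $E_0=T_0$. \emph{Level} $i$ is $V_i\cup V_i'\cup E_i$, and level $0$ is $V_0$. Put $\varphi_0=T_0$ and
\[
\alpha_i=V_i\EU\varphi_{i-1},\qquad \beta_i=V_i'\EU\alpha_i,\qquad \varphi_i=\beta_i\EU E_i .
\]
We show by induction that $\varphi_i$ lies in level $i$ and that $\varphi_i\cap V_i=T_i$. This is clear for $i=0$. Let $i\geq1$. There are no edges within $V_i$, within $V_i'$, or from $V_i'$ to $V_i$. So the inductive hypothesis gives
\begin{align*}
\alpha_i&=\varphi_{i-1}\cup\{g\in V_i\mid L_g\text{ meets }T_{i-1}\},\\
\beta_i&=\alpha_i\cup\{g'\in V_i'\mid R_g\text{ meets }T_{i-1}\}.
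\end{align*}
In levels $i-1$ and $i$, the only paths that end in $e_i$ are the paths $g,g',e_i$ and their suffixes. Hence $\varphi_i$ lies in level $i$. It contains $g\in V_i$ if and only if both $g$ and $g'$ are in $\beta_i$, that is, if and only if $g\in T_i$. In particular, the output $s$ is true if and only if $s\in\varphi_m$. \qed
\end{proof}

The three steps are instances of one operation. Let $\langle Y\rangle$ be the set of states from which some path inside $Y$ ends in a dead end.

\begin{lemma}\label{lem:dead}
In the model above,
\[
\alpha_i=\langle V_i\cup\varphi_{i-1}\rangle,\qquad
\beta_i=\langle V_i'\cup\alpha_i\rangle,\qquad
\varphi_i=\langle E_i\cup(\beta_i\setminus E_{i-1})\rangle .
\]
The three unions are disjoint unions that avoid $z$. Their sets of dead ends are $E_{i-1}$, $E_{i-1}$, and $E_i$, respectively.
\end{lemma}

\begin{proof}
The dead ends are the inputs and the exits, so the last two sentences can be read off the sets computed above. By the definition of $\varphi_{i-1}$, each of its states reaches $E_{i-1}$ inside $\varphi_{i-1}$. So a state reaches a dead end inside $V_i\cup\varphi_{i-1}$ if and only if it reaches $\varphi_{i-1}$ through $V_i$. This is the first equation. It shows that each state of $\alpha_i$ reaches $E_{i-1}$ inside $\alpha_i$, and the second equation follows in the same way. The third holds because no path to $e_i$ visits $E_{i-1}$. \qed
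\end{proof}

\section{The Remaining Existential Operators: Next $\mathsf{EX}$, Release $\mathsf{ER}$, Globally $\mathsf{EG}$, and Future $\mathsf{EF}$}\label{sec:rest}

We begin with the stack algorithm of \cite{Bey}, for a slightly larger class of formulas. Call a formula \emph{simple} if it is built from leaves $a$ and $\EG a$ by the constructions $\alpha\land\beta$, $\alpha\lor\beta$, $\EX\alpha$, and $a\EU\alpha$, where $a$ ranges over atoms.

\begin{lemma}\label{lem:alg}
Model checking for simple formulas is in $\LOGCFL$. For simple formulas without $\land$ it is in $\NL$.
\end{lemma}

\begin{proof}
The machine holds a state and a pointer to a subformula. At $\lor$ it guesses a disjunct, and at $\EX\alpha$ it guesses a successor. At $a\EU\alpha$ it guesses fewer than $|W|$ steps, each leaving a state of $a$, and continues with $\alpha$. At $\alpha\land\beta$ it pushes $\beta$ with the current state and continues with $\alpha$. It verifies a leaf $a$ by inspection, and a leaf $\EG a$ by guessing a path inside $a$ with $|W|$ edges, which must contain a cycle. After a verified leaf it pops the next task, or accepts if the stack is empty. Each occurrence of a subformula is visited at most once, so the time is polynomial. Only $\land$ needs the stack. \qed
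\end{proof}

\subsection{Next $\mathsf{EX}$}

This fingerprint predates \cite{KMM}; see \cite{Sch,Bey,MMMV}. We give its proof in a form that carries over to $\mathsf{ER}$ and $\mathsf{EF}$.

\begin{theorem}\label{thm:EX}
$\MC(\mathsf{EX},B)$ is
\begin{enumerate}
\item $\PT$-complete if $B$ contains $\neg$ or $\oplus$,
\item $\LOGCFL$-complete if $\{\land\}\subseteq B\subseteq\{\land,\lor\}$, and
\item $\NL$-complete if $B\subseteq\{\lor\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds in items 2 and 3 are cases of Lemma~\ref{lem:alg}.

1. In the graph of a NOR circuit, the formulas $\varphi_0=T_0$ and
\begin{equation}\label{eq:nor}
\varphi_i=(\neg\EX\varphi_{i-1})\land V_i
\end{equation}
satisfy $\varphi_i=T_i$. All successors of a gate lie in the preceding layer. So $\varphi_i\cap V_i=T_i$ remains true if the conjuncts $V_i$ are dropped.

2. Take a shallow two-sided circuit. Between $V_i$ and $V_{i-1}$ insert a new layer $V_i^\ell\cup V_i^r$, with nodes $g^\ell\in V_i^\ell$ and $g^r\in V_i^r$ for each $g\in V_i$. The edges are $g\to g^\ell\to L_g$ and $g\to g^r\to R_g$. Then $\varphi_0=T_0$ and
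\begin{equation}\label{eq:sac}
\varphi_i=\EX\bigl((\EX\varphi_{i-1})\land V_i^\ell\bigr)\land\Bigl(\EX\bigl((\EX\varphi_{i-1})\land V_i^r\bigr)\land V_i\Bigr)
\end{equation}
satisfy $\varphi_i=T_i$.

3. If all AND gates have fan-in $1$, the output $s$ is true if and only if some path leads from $s$ to $T_0$. This says that $s\in\mathsf{EX}^m\,T_0$. \qed
\end{proof}

\begin{remark}\label{rem}
The graphs used for \eqref{eq:nor} and \eqref{eq:sac} have layers $W_0,W_1,\dots$, and each edge goes down one layer. In both formulas, the right argument of every $\land$ lies within one layer. Moreover, in every subformula $\EX\alpha$ the set $\alpha$ lies within one layer $W_{j-1}$, and only the values of $\EX\alpha$ on $W_j$ matter. So $\EX\alpha$ may be replaced by any formula that agrees with it on $W_j$.
\end{remark}

\subsection{Release $\mathsf{ER}$}

\begin{theorem}\label{thm:ER}
$\MC(\mathsf{ER},B)$ is
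\begin{enumerate}
\item $\PT$-complete if $B$ contains $\lor$, $\neg$, or $\oplus$, and
\item $\LOGCFL$-complete if $B\subseteq\{\land\}$.
\end{enumerate}
\end{theorem}

For the upper bound we define the \emph{core} $c(\beta)$ of an $\{\mathsf{ER},\land\}$-formula by $c(a)=a$ for atoms, $c(\alpha\land\gamma)=c(\alpha)\land c(\gamma)$, and $c(\alpha\ER\gamma)=c(\gamma)$. It is the conjunction of the atoms that occur in $\beta$ outside all left arguments of $\mathsf{ER}$. Hence it can be computed in logarithmic space and used as an atom.

\begin{lemma}\label{lem:core}
For all $\{\mathsf{ER},\land\}$-formulas $\alpha$ and $\beta$,
\[
\alpha\ER\beta=(\EG c(\beta))\lor\bigl(c(\beta)\EU(\alpha\land\beta)\bigr).
\]
\end{lemma}

\begin{proof}
Induction shows that $\beta\subseteq c(\beta)$, which gives one inclusion. For the other, we show by induction on $\beta$ that a path inside $c(\beta)$ that is infinite or ends in $\beta$ is inside $\beta$. Atoms and conjunctions are immediate. Let $\beta=\delta\ER\gamma$. Since $c(\beta)=c(\gamma)$ and $\beta\subseteq\gamma$, the path is inside $\gamma$ by the inductive hypothesis. If it is finite, extend it by a path that witnesses $\beta$ at its last state. We now have a path inside $\gamma$ that is infinite or ends in $\delta$, so all its states satisfy $\beta$. \qed
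\end{proof}

\begin{proof}[of Theorem~\ref{thm:ER}]
Applying Lemma~\ref{lem:core} to every $\mathsf{ER}$ turns an $\{\mathsf{ER},\land\}$-formula into a simple formula, and no subformula is duplicated. So Lemma~\ref{lem:alg} gives the upper bound in item 2.

In the situation of Remark~\ref{rem}, let $\alpha\subseteq W_{j-1}$. A path inside $W_{j-1}\cup W_j$ has at most one edge, so $\alpha\ER(W_{j-1}\cup W_j)$ agrees with $\EX\alpha$ on $W_j$. A path inside one layer has no edge, so $\beta\ER\gamma=\beta\land\gamma$ whenever $\gamma$ lies within one layer. Thus every $\mathsf{EX}$ and every $\land$ in \eqref{eq:nor} and \eqref{eq:sac} can be replaced by $\mathsf{ER}$. This proves $\PT$-hardness for $B=\{\neg\}$, hence for $\{\oplus\}$, and $\LOGCFL$-hardness for $B=\emptyset$.

For $B=\{\lor\}$ we use the model of Section~\ref{sec:EU}. No infinite path avoids $z$. So Lemma~\ref{lem:dead} and the definition of $\varphi_i$ give
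\[
\alpha_i=E_{i-1}\ER(V_i\lor\varphi_{i-1}),\quad
\beta_i=E_{i-1}\ER(V_i'\lor\alpha_i),\quad
\varphi_i=E_i\ER(E_i\lor\beta_i).
\]
Hence an $\{\mathsf{ER},\lor\}$-formula defines $\varphi_m$. \qed
\end{proof}

\subsection{Globally $\mathsf{EG}$}

\begin{theorem}\label{thm:EG}
$\MC(\mathsf{EG},B)$ is
\begin{enumerate}
\item $\NL$-complete if $B$ is $\emptyset$, $\{\land\}$, $\{\lor\}$, or $\{\neg\}$, and
\item $\PT$-complete otherwise.
\end{enumerate}
\end{theorem}

We handle negation for $\mathsf{EG}$ and $\mathsf{EF}$ together, by the argument behind Kuratowski's closure--complement theorem \cite{Kur,Ham}.

\begin{lemma}\label{lem:kur}
$\MC(\mathsf{EG},\{\neg\})$ and $\MC(\mathsf{EF},\{\neg\})$ are in $\NL$.
\end{lemma}

\begin{proof}
Let $k$ be $\neg\mathsf{EG}\neg$ or $\mathsf{EF}$, respectively, and let $j=\neg k\neg$. Both operators are monotone and idempotent, and $jX\subseteq X\subseteq kX$. Hence
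\[
jX=jjX\subseteq jkjX\subseteq kjX .
\]
Applying $k$ gives $kjkj=kj$, and dually $jkjk=jk$. So every formula is equivalent to a word of length at most three over $\{k,j\}$, applied to an atom or a negated atom. A finite automaton finds this normal form while reading the formula. Each of the finitely many normal forms can be checked in $\NL$. Indeed, if membership in $\alpha$ is in $\NL$, then so is membership in $\EF\alpha$ and $\EG\alpha$, by guessing a path, and in $\neg\alpha$, by closure under complement. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:EG}]
1. In the circuits of Theorem~\ref{thm:circ}(1), every infinite path from $s$ passes through exactly one input. So $s$ is true if and only if $s\in\EG a$, where $a$ consists of all states except the false inputs. This gives hardness. Lemma~\ref{lem:kur} gives the upper bound for $\neg$.

For $\land$, read $\EG\beta$ as $\bot\ER\beta$. Lemma~\ref{lem:core} then says that $\EG\beta=\EG c(\beta)$. So every $\{\mathsf{EG},\land\}$-formula becomes a conjunction of leaves $a$ and $\EG a$, which we verify one after the other.

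For $\lor$, consider a subformula $\EG\beta$. Let $a$ be the union of the atoms that occur in $\beta$ outside every $\mathsf{EG}$, and obtain $\delta$ from $\beta$ by replacing these occurrences with $\bot$. Then $\beta=a\lor\delta$. As $\delta$ is a union of $\mathsf{EG}$-formulas, each of its states starts an infinite path inside $\delta$. An infinite path inside $\beta$ either stays in $a$ or enters $\delta$, and therefore
\[
\EG\beta=(\EG a)\lor(a\EU\delta).
\]
Rewriting every $\mathsf{EG}$ of the input in this way duplicates nothing and takes logarithmic space. The result is simple and has no $\land$, so Lemma~\ref{lem:alg} applies.

2. It suffices to treat $\{\land,\lor\}$ and $\{\oplus\}$. In the model of Section~\ref{sec:EU}, write $X^+=X\cup\{z\}$. An infinite path from a state other than $z$ runs to a dead end and then stays in $z$. Hence $\EG Y^+=\langle Y\rangle^+$. Starting from the atom $\varphi_0^+$, Lemma~\ref{lem:dead} gives
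\begin{gather*}
\alpha_i^+=\EG(V_i\lor\varphi_{i-1}^+),\qquad
\beta_i^+=\EG(V_i'\lor\alpha_i^+),\\
\varphi_i^+=\EG\bigl(E_i\lor(\beta_i^+\land(W\setminus E_{i-1}))\bigr).
\end{gather*}
So an $\{\mathsf{EG},\land,\lor\}$-formula defines $\varphi_m^+$. The unions are disjoint, so each $\lor$ may be replaced by $\oplus$. Since $E_{i-1}\subseteq\beta_i$, the one conjunction equals $\beta_i^+\oplus E_{i-1}$. So an $\{\mathsf{EG},\oplus\}$-formula defines $\varphi_m^+$ too. \qed
\end{proof}

\subsection{Future $\mathsf{EF}$}

\begin{theorem}\label{thm:EF}
$\MC(\mathsf{EF},B)$ is
\begin{enumerate}
\item $\PT$-complete if $B$ is full,
\item $\AC$-hard if $B$ contains $\oplus$,
\item $\LOGCFL$-complete if $\{\land\}\subseteq B\subseteq\{\land,\lor\}$, and
\item $\NL$-complete if $B$ is $\emptyset$, $\{\lor\}$, or $\{\neg\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $\EF\alpha=\top\EU\alpha$, Lemmas~\ref{lem:alg} and~\ref{lem:kur} give the upper bounds in items 3 and~4. For $\NL$-hardness, use $\EF T_0$ on the circuits of Theorem~\ref{thm:circ}(1). In the situation of Remark~\ref{rem}, $\EF\alpha$ agrees with $\EX\alpha$ on $W_j$. So \eqref{eq:nor} and \eqref{eq:sac} give the lower bounds in items 1 and 3.

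For item 2, take a shallow NOR circuit. Add to each layer a true gate that reads nothing and is read by nothing. This respects the NOR rule and makes every $T_i$ nonempty. To the graph of the circuit add all edges from $V_j$ to $V_k$ with $j\ge k+2$.

Which states reach $T_{i-1}$? All states above layer $i$ do, by a new edge. From $V_i$ the new edges lead too far down. So a gate in $V_i$ reaches $T_{i-1}$ if and only if it reads a true gate, that is, if and only if it is false. Below layer $i$, only the members of $T_{i-1}$ do. Thus $\EF T_{i-1}$ is the disjoint union of $T_{i-1}$, $V_i\setminus T_i$, and $V_{i+1}\cup\dots\cup V_m$. This means that
\begin{equation}\label{eq:xor}
T_i=T_{i-1}\oplus(\EF T_{i-1})\oplus(V_i\cup\dots\cup V_m).
\end{equation}
The last term is an atom. Starting from the atom $T_0$, we obtain an $\{\mathsf{EF},\oplus\}$-formula for $T_m$ with $O(2^m)=O(n)$ operators and atoms. \qed
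\end{proof}

\section{Conclusion}\label{sec:concl}

Theorems~\ref{thm:EU}, \ref{thm:EX}, \ref{thm:ER}, \ref{thm:EG}, and~\ref{thm:EF} contain the entire classification of \cite{KMM}. It extends to the universal operators by the usual duality. Pushing a negation through a formula exchanges each temporal operator with its dual and $\land$ with $\lor$. It complements the atoms and turns $\alpha\oplus\beta$ into $\alpha\oplus\beta\oplus\top$. All four classes are closed under complement (for $\LOGCFL$ see \cite{BCDRT}). So $\mathsf{AR},\mathsf{AX},\mathsf{AU},\mathsf{AF},\mathsf{AG}$ have the rows of $\mathsf{EU},\mathsf{EX},\mathsf{ER},\mathsf{EG},\mathsf{EF}$, respectively, with the columns $\land$ and $\lor$ exchanged.

The hierarchy of mc-strength in \cite{KMM} is obtained by comparing rows. Write $O\lhd O'$ if $\MC(O,B)$ reduces to $\MC(O',B)$ for every $B$. For the existential operators we get $\mathsf{EF}\lhd\mathsf{EX}\lhd\mathsf{ER}\lhd\mathsf{EU}$ and $\mathsf{EG}\lhd\mathsf{ER}$.

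With the Appendix, every entry of Figure~\ref{fig} is a completeness result. In particular, $\MC(\mathsf{EF},\{\oplus\})$ is an $\AC$-complete problem whose definition involves no logarithmic bound. It was proposed in \cite{KMM} as a candidate for such a problem, in response to a question of Cook~\cite{Cook}.

\begin{thebibliography}{99}
\bibitem{Bau} M.~Bauland, M.~Mundhenk, T.~Schneider, H.~Schnoor, I.~Schnoor, and H.~Vollmer. The tractability of model checking for LTL: The good, the bad, and the ugly fragments. \emph{ACM Trans. Comput. Log.} 12(2), 2011.
\bibitem{Bey} O.~Beyersdorff, A.~Meier, M.~Mundhenk, T.~Schneider, M.~Thomas, and H.~Vollmer. Model checking CTL is almost always inherently sequential. \emph{Log. Methods Comput. Sci.} 7(2:12), 2011.
\bibitem{BCDRT} A.~Borodin, S.~A. Cook, P.~W. Dymond, W.~L. Ruzzo, and M.~Tompa. Two applications of inductive counting for complementation problems. \emph{SIAM J. Comput.} 18(3), 1989.
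\bibitem{Bre} R.~P. Brent. The parallel evaluation of general arithmetic expressions. \emph{J. ACM} 21(2), 1974.
\bibitem{CES} E.~M. Clarke, E.~A. Emerson, and A.~P. Sistla. Automatic verification of finite-state concurrent systems using temporal logic specifications. \emph{ACM Trans. Program. Lang. Syst.} 8(2), 1986.
\bibitem{Cook} S.~A. Cook. A taxonomy of problems with fast parallel algorithms. \emph{Inform. Control} 64, 1985.
\bibitem{Gol} L.~M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. \emph{SIGACT News} 9(2), 1977.
\bibitem{GHR} R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo. \emph{Limits to Parallel Computation}. Oxford University Press, 1995.
\bibitem{Ham} P.~C. Hammer. Kuratowski's closure theorem. \emph{Nieuw Arch. Wisk.} 8, 1960.
\bibitem{Imm} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM J. Comput.} 17(5), 1988.
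\bibitem{Jon} N.~D. Jones. Space-bounded reducibility among combinatorial problems. \emph{J. Comput. Syst. Sci.} 11(1), 1975.
\bibitem{KMM} A.~Krebs, A.~Meier, and M.~Mundhenk. The model checking fingerprints of CTL operators. arXiv:1504.04708, 2015. Journal version in \emph{Acta Informatica} 56, 2019.
\bibitem{Kur} K.~Kuratowski. Sur l'op\'eration $\overline A$ de l'Analysis Situs. \emph{Fund. Math.} 3, 1922.
\bibitem{MMMV} A.~Meier, J.-S. M\"uller, M.~Mundhenk, and H.~Vollmer. Complexity of model checking for logics over Kripke models. \emph{Bull. EATCS} 108, 2012.
\bibitem{MW} M.~Mundhenk and F.~Wei\ss. An $\AC$-complete model checking problem for intuitionistic logic. \emph{Comput. Complexity} 23(4), 2014.
\bibitem{Sch} Ph.~Schnoebelen. The complexity of temporal logic model checking. In \emph{Advances in Modal Logic 4}, 2002.
\bibitem{Sud} I.~H. Sudborough. On the tape complexity of deterministic context-free languages. \emph{J. ACM} 25(3), 1978.
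\bibitem{Sze} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Informatica} 26(3), 1988.
\bibitem{Ven} H.~Venkateswaran. Properties that characterize LOGCFL. \emph{J. Comput. Syst. Sci.} 43(2), 1991.
\end{thebibliography}

\section{Appendix}

\subsection{The Upper Bound for $\mathsf{EF}$ with $\oplus$}

The following result goes beyond the classification of \cite{KMM}.

\begin{theorem}\label{thm:ac}
$\MC(\mathsf{EF},\{\oplus\})$ is in $\AC$, and hence $\AC$-complete.
\end{theorem}

Fix a model. Write $u\le v$ if $u$ is reachable from $v$, and $u<v$ if in addition $v$ is not reachable from $u$. Let $D_v=\{u\mid u\le v\}$, and let $C_v=\{u\mid u\le v\le u\}$ be the strongly connected component of $v$. Every set $\EF X$ is upward closed. An element $v$ of a set is \emph{minimal} if the set contains no $u<v$.

The \emph{profile} of a set $U$ has two bits for each state $v$, which say ``$v\notin U$'' and ``$v$ is a minimal element of $U$''. A Boolean matrix $A$ acts on a profile $x$ by $(Ax)_f=\bigwedge_{h:A(f,h)=1}x_h$. Composing two such actions corresponds to the Boolean matrix product.

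\begin{lemma}\label{lem:matrix}
For every $P\subseteq W$ there is a matrix $A_P$ that maps the profile of each upward closed set $U$ to the profile of $\EF(U\oplus P)$. Its entries are given by fixed first-order formulas in $\le$ and $P$.
\end{lemma}

\begin{proof}
Let $D$ be downward closed and $Q\subseteq W$. Then $U$ agrees with $Q$ on $D$ if and only if
\begin{enumerate}
\item no element of $D\setminus Q$ is in $U$, and
\item every minimal element of $D\cap Q$ is a minimal element of $U$.
\end{enumerate}
These conditions are necessary because $D$ is downward closed. They are sufficient because $U$ is upward closed and each element of $D\cap Q$ lies above a minimal one. So such an agreement test is a conjunction of bits of the profile of $U$.

It remains to write each bit of the new profile as an agreement test. We have $v\notin\EF(U\oplus P)$ if and only if $U$ agrees with $P$ on $D_v$. Further, $v$ is minimal in $\EF(U\oplus P)$ if and only if $U$ agrees with $P$ on $D_v\setminus C_v$ but not on $C_v$. The set $U$ contains all of $C_v$ or none of it. If $P$ splits $C_v$, disagreement on $C_v$ is automatic, and we take $D=D_v\setminus C_v$ and $Q=P$. Otherwise we take $D=D_v$ and $Q=P\oplus C_v$. \qed
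\end{proof}

\begin{proof}[of Theorem~\ref{thm:ac}]
A \emph{context} is a formula with one hole. It defines a function of the set $X$ that is put into the hole. If no $\mathsf{EF}$ lies above the hole, this function is $X\mapsto X\oplus P$, and we represent it by $P$. Otherwise we represent it by a triple $(P,A,Q)$. The triple stands for $X\mapsto U\oplus Q$, where $U$ is the value of the outermost $\mathsf{EF}$ above the hole, and $A$ maps the profile of $\EF(X\oplus P)$ to that of $U$.

The context consisting of one $\mathsf{EF}$ has the triple $(\emptyset,I,\emptyset)$, where $I$ is the identity matrix. By Lemma~\ref{lem:matrix}, plugging $(P,A,Q)$ into $(P',A',Q')$ gives
\[
(P,\;A'\cdot A_{Q\oplus P'}\cdot A,\;Q').
\]
A context without $\mathsf{EF}$ above the hole is absorbed into the first or last component. So every context has a representation. Composing two representations, and applying one to a set, are first-order operations in the presence of $\le$.

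We now split the input formula in the manner of Brent~\cite{Bre}. Let $|\psi|$ be the number of nodes in the parse tree of $\psi$. Let $\psi/\chi$ be the context obtained from $\psi$ by replacing the subformula $\chi$ with a hole; its size is $|\psi|-|\chi|$. Atoms and contexts of size $0$ are evaluated directly.
\begin{itemize}
\item To evaluate a subformula $\psi$ of size $t>1$, take its lowest node $\theta$ with $|\theta|>t/2$. The context $\psi/\theta$ and the arguments of $\theta$ have size at most $t/2$, and they determine the value of $\psi$.
\item To represent a context $\psi/\chi$ of size $t>0$, take the lowest node $\theta$ on the path from $\psi$ to $\chi$ such that $\psi/\theta$ has size at most $t/2$. Then $\theta\ne\chi$. Let $\theta'$ be the next node on the path. The context is the composition of $\psi/\theta$, $\theta/\theta'$, and $\theta'/\chi$. The last of these has size less than $t/2$. The middle one is a single $\mathsf{EF}$, or an exclusive-or with a subformula of size less than $t$.
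\end{itemize}
The size at least halves in any two consecutive steps, so the recursion has logarithmic depth. The splitting nodes can be found in logarithmic space.

An alternating logspace machine follows this recursion. It stores the current subformula or context, the position of one bit of the answer, and the value claimed for that bit. Each step is first-order and so costs a bounded number of alternations. A query to $\le$ ends a branch and is decided by a purely existential or purely universal path search. The total number of alternations is logarithmic. \qed
\end{proof}

\end{document}
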